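\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dk}{\partial_{\bar k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\avg}{avg}

\title{Inverse boundary value problem for the planar conductivity equation:\\
order optimal Lipschitz stability at a smooth conductivity}
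\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Calder\'on's problem in the plane and compare a smooth reference conductivity with a bounded measurable one of arbitrary contrast. We prove that, for every $\delta>0$, their $L^2$ distance is controlled by the $L^2$ modulus of continuity of their logarithmic ratio at scale $\delta$, plus $e^{C/\delta}$ times the distance between the Dirichlet-to-Neumann maps. For piecewise constant perturbations on a grid of $N$ pixels, this gives a Lipschitz stability constant $e^{C\sqrt N}$ at the reference. A matching lower bound shows that the order $\sqrt N$ is exact. In particular, we determine how nearly invisible a medium with $N$ pixels and bounded contrast can be.
\end{abstract}

\section{Introduction}

This paper concerns the size of the stability constant in the inverse conductivity problem in the plane, with the Dirichlet-to-Neumann map as the data. The problem was posed by Calder\'on \cite{Calderon} and is the model for Electrical Impedance Tomography. We allow discontinuous conductivities and do not assume that their contrast is small.

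Uniqueness in two dimensions is due to Nachman \cite{Nachman} for conductivities with two derivatives, to Brown and Uhlmann \cite{BU} for one derivative, and to Astala and P\"aiv\"arinta \cite{AP} for bounded measurable ones. Under a priori smoothness bounds the stability is logarithmic, as Alessandrini \cite{Al88} first showed in higher dimensions, and Mandache \cite{Mandache} proved that the logarithm is necessary. In the plane, stability estimates were obtained for H\"older conductivities by Barcel\'o, Faraco and Ruiz \cite{BFR}, for fractional Sobolev classes by Clop, Faraco and Ruiz \cite{CFR}, and for general integral moduli of continuity by Faraco and Prats \cite{FP}.

Alessandrini and Vessella \cite{AV} discovered that the stability becomes Lipschitz when the conductivity is constant on each of $N$ known subdomains. Their proof crosses the interfaces one at a time and does not reveal the true size of the constant. Rondi \cite{Rondi} showed that on a uniform planar grid the constant is at least $\exp(cN^{1/3})$, which left the question of its actual growth. More is known when the unknown is a coefficient of order zero. For the Helmholtz equation in three dimensions, Beretta, de Hoop, Faucher and Scherzer \cite{BdHFS} obtained the upper bound $\exp(CN^{4/7})$. They estimate the low frequencies of the unknown with complex geometrical optics (CGO) solutions and absorb the high frequencies by an inverse inequality; see also Alberti and Santacesaria \cite{AS}. For a discontinuous conductivity the first of these steps breaks down. The CGO solutions are not small perturbations of exponentials, however large the complex frequency, because every interface changes them by a factor of order one.

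Here we determine the growth of the Lipschitz constant \emph{at a given smooth conductivity} $\gamma_0$. This is the best constant in the comparison of $\gamma_0$ with all conductivities $\gamma_0e^{a}$, where $a$ is constant on each of $N$ pixels and $|a|\le M$. We prove that it lies between $\exp(c\sqrt N)$ and $\exp(C\sqrt N)$ for every $\gamma_0$ and every $M$. We know of no earlier upper bound of this order, even for $\gamma_0=1$. In that case the reciprocal of the constant is the least relative visibility of a medium with $N$ pixels.

The upper bound comes from an inequality valid for every bounded measurable $a$, Theorem~\ref{thm:main}. It has the same form as the estimate for the linearized problem, and its constants depend on $a$ only through $M$. The lower bound also applies to the uniform constant of \cite{AV}, and so raises Rondi's exponent from $1/3$ to $1/2$. Our upper bound does not cover that uniform constant: one of the two conductivities has to be smooth, and we do not determine the growth when both range over the piecewise constant class.

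The proof does not approximate the solutions of the rough equation. We transplant the CGO solutions of $\gamma_0$ into the rough medium by means of their boundary values. If the data are close, the argument principle shows that a quotient of transplanted solutions takes values in a half-plane, for all complex frequencies in a large disc. A Schwarz lemma in the frequency, combined with a division argument for the Fourier transform, then shows that the harmonic coordinates of the two media and their conjugates nearly agree after a change of variables. The error is proportional to $\|a\|_{L^2}$ and can be absorbed. The half-plane property, and the comparison of two media at different points through the equation in the frequency variable, are ideas of \cite{AP}. The passage to piecewise constant classes by an inverse inequality is as in \cite{BdHFS}.

Finally, we prove the lower bound and give a consequence for structures with vanishing generalized polarization tensors.

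\section{Inverse conductivity problem with a smooth reference}

\subsection{Direct problem and conjugate pairs}

Let $\Omega\subset\R^2=\C$ be a bounded Lipschitz domain. For a conductivity $\gamma$ we denote by $\Lambda_\gamma:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ the Dirichlet-to-Neumann map of $\dv(\gamma\nabla u)=0$, and by $\|\cdot\|_*$ the operator norm between these spaces. We work under the following hypothesis.

\begin{assumption}\label{ass:main}
The reference $\gamma_0\in C^\infty(\overline\Omega)$ is positive, and $\gamma=\gamma_0e^{a}$, where $a$ is real, measurable and $|a|\le M$.
\end{assumption}

We extend $a$ by zero and write $\|\cdot\|$ for the norm of $L^2(\R^2)$. We set
\[
E=\|a\|,\qquad \eps=\|\Lambda_\gamma-\Lambda_{\gamma_0}\|_*,\qquad
\omega(a,\delta)=\sup_{|y|\le\delta}\|a(\cdot+y)-a\| .
\]
The letters $C$ and $c$ denote positive constants depending only on $\Omega$, $\gamma_0$ and $M$. Note that $E\le C$ and that $E$ is comparable to $\|\gamma-\gamma_0\|_{L^2(\Omega)}$. We write $\p=\p_z$, $\db=\p_{\bar z}$, $B_r=\{|z|<r\}$ and $\jk=1+|k|$. The principal logarithm is $\Log$, the mean over a circle is $\avg$, and $\mathcal{C}F=\frac1{\pi z}*F$ is the Cauchy transform.

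After a dilation we may assume that $\Omega\subset B_{1/2}$. We extend $\gamma_0$ to a smooth positive function such that
\[
\beta=\tfrac12\log\gamma_0\in C_c^\infty(B_1),
\]
and we keep the relation $\gamma=\gamma_0e^a$ in the whole plane.

Two complex valued functions $u,v\in H^1_{\rm loc}$ form a \emph{$\gamma$-pair} if
\begin{equation}\label{eq:pair}
\p v=\gamma\,\p u,\qquad \db v=-\gamma\,\db u .
\end{equation}
Equivalently, $\nabla v=i\gamma\nabla^\perp u$ with $\nabla^\perp=(-\p_y,\p_x)$. Then $\dv(\gamma\nabla u)=0$ and $\dv(\gamma^{-1}\nabla v)=0$, so $u$ and $v$ are continuous. If $(u,v)$ is a $\gamma$-pair, so is $(\bar u,-\bar v)$.

Let $(u_0,v_0)$ be a $\gamma_0$-pair in $H^1(B_3)$. Its \emph{transplant} $T(u_0,v_0)$ is the $\gamma$-pair $(u,v)$ in $B_3$ such that $u=u_0$ on $\p B_3$ and $v-v_0$ has mean zero on $\p B_3$. The map $T$ is complex linear, and it is bounded into $H^1(B_3)$ and into $C(\overline{B_{5/2}})$. It fixes constant pairs and commutes with $(u,v)\mapsto(\bar u,-\bar v)$. The data enter the proof only through the next lemma, in which $\mathcal A=\{2\le|z|\le5/2\}$.

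\begin{lemma}\label{lem:transplant}
We have $\|T(u_0,v_0)-(u_0,v_0)\|_{C^1(\mathcal A)}\le C\eps\|u_0\|_{H^1(B_3)}$.
\end{lemma}

\begin{proof}
Let $(u,v)=T(u_0,v_0)$. Let $\tilde u$ equal $u$ outside $\Omega$, and equal the solution of the $\gamma_0$-equation with boundary value $u|_{\p\Omega}$ inside $\Omega$. For $\varphi\in H^1_0(B_3)$,
\[
\int_{B_3}\gamma_0\nabla(\tilde u-u_0)\cdot\nabla\varphi
=\big\langle(\Lambda_{\gamma_0}-\Lambda_\gamma)u|_{\p\Omega},\varphi|_{\p\Omega}\big\rangle .
\]
Since $\tilde u-u_0\in H^1_0(B_3)$, its $H^1$ norm is at most $C\eps\|u_0\|_{H^1}$. In the annulus $1<|z|<3$ we have $\tilde u=u$ and $\gamma=\gamma_0=1$. By \eqref{eq:pair} and the normalization of $v$, the function $v-v_0$ obeys the same $H^1$ bound there. Both differences are harmonic in the annulus, so interior estimates give the claim.
\end{proof}

We will also use a standard estimate for the Beltrami equation; see \cite{AIM} for the background. We include the proof to show on what the constant depends.

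\begin{lemma}\label{lem:beltrami}
Let $\psi\in H^1(\C)$ be supported in $B_3$ and satisfy $|\db\psi|\le\kappa|\p\psi|+L|\psi|+F$, where $\kappa<1$ and $F\ge0$ is bounded. Then
\[
\|\psi\|_{H^1}\le C(\kappa,L)\|F\|,\qquad \|\psi\|_{L^\infty}\le C(\kappa,L)\|F\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Write $\db\psi=\mu\,\p\psi+b\psi+F_1$, where $|\mu|\le\kappa$, $|b|\le L$, $|F_1|\le F$, and all three functions vanish outside $B_3$. Let $\mathcal B=\p\,\mathcal C$ be the Beurling transform. It is an isometry of $L^2$, and we can fix $r>2$ with $\kappa\|\mathcal B\|_{L^r\to L^r}<1$. The function $s=\mathcal C(I-\mu\mathcal B)^{-1}b$ solves $\db s-\mu\,\p s=b$ and is bounded in $W^{1,r}(B_3)$, hence in $L^\infty(B_3)$. The compactly supported function $\phi=e^{-s}\psi$ satisfies
\[
\db\phi=(I-\mu\mathcal B)^{-1}(e^{-s}F_1).
\]
Thus $\|\phi\|_{H^1}\le C\|F\|$ and $\|\phi\|_{W^{1,r}}\le C\|F\|_{L^\infty}$. Both assertions follow from the Sobolev embeddings and $\nabla\psi=e^s(\nabla\phi+\phi\nabla s)$.
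\end{proof}

\subsection{CGO solutions for the reference conductivity}

With two functions $u,v$ and a number $\lambda$ of modulus one we associate
\begin{equation}\label{eq:pq}
\begin{gathered}
p=\tfrac12(e^{\beta}u+e^{-\beta}v),\qquad q=\tfrac12(e^{\beta}u-e^{-\beta}v),\\
g_\lambda=\lambda p+\overline{\lambda q}=e^\beta\re(\lambda u)+ie^{-\beta}\im(\lambda v).
\end{gathered}
\end{equation}
Put $\nu=-\tanh(a/2)$, so that $|\nu|\le\kappa:=\tanh(M/2)<1$ and $\|\nu\|\le E$. The system \eqref{eq:pair} is equivalent to
\begin{equation}\label{eq:dirac}
\p q-\beta_z p=\nu(\p p-\beta_z q),\qquad \db p-\beta_{\bar z}q=\nu(\db q-\beta_{\bar z}p),
\end{equation}
and it implies
\begin{equation}\label{eq:g}
\db g_\lambda-\beta_{\bar z}\overline{g_\lambda}=\nu\,\overline{\big(\p g_\lambda-\beta_z\overline{g_\lambda}\big)} .
\end{equation}
For $\nu=0$, \eqref{eq:dirac} is the Dirac system of the defocusing Davey--Stewartson II equation, with potential $\beta_{\bar z}\in C_c^\infty$. We recall its scattering theory, due to Beals and Coifman \cite{BC} and Sung \cite{Sung}; see also \cite{BU,Perry}.

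\begin{proposition}\label{prop:cgo}
For every $k\in\C$ the system $\db p_0=\beta_{\bar z}q_0$, $\p q_0=\beta_zp_0$ has a unique solution such that
\begin{equation}\label{eq:norm}
e^{-ikz}p_0(z,k)\to1,\qquad e^{i\bar k\bar z}q_0(z,k)\to0
\end{equation}
as $z\to\infty$. It is smooth in $(z,k)$, and \eqref{eq:norm} also holds for fixed $z$ as $k\to\infty$. The function $t(k)=-i\lim_{z\to\infty}\bar ze^{i\bar k\bar z}q_0(z,k)$ belongs to the Schwartz class, and
\[
\dk p_0=t\,\overline{q_0},\qquad \dk q_0=t\,\overline{p_0}.
\]
\end{proposition}

The decay of $t$ will be used in the form
\begin{equation}\label{eq:t}
\sup_{k\in\C}\int_\C\frac{|t(k')|\,\langle k'\rangle}{|k-k'|}\dd^2k'\le C .
\end{equation}
From now on $u_0(z,k)$, $v_0(z,k)$ and $g_{0,\lambda}(z,k)$ are the functions related to $p_0,q_0$ by \eqref{eq:pq}. Thus $(u_0,v_0)$ is a $\gamma_0$-pair and $\dk(u_0,v_0)=t\,(\overline{u_0},-\overline{v_0})$. We also introduce the $\gamma_0$-pair
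\[
(U_0,V_0)=-i\,\p_k(u_0,v_0)\big|_{k=0}.
\]

\begin{lemma}\label{lem:ref}
The following statements hold for all $z,w,k\in\C$ and $|\lambda|=1$.
\begin{enumerate}
\item[(i)] We have $|q_0|<|p_0|$, and each of $|p_0|$, $|u_0|$, $|v_0|$, $|g_{0,\lambda}|$ lies between $c|e^{ikz}|$ and $C|e^{ikz}|$. Moreover,
\[
|\nabla p_0|+|\nabla q_0|\le C\jk|e^{ikz}|,\qquad \|\p p_0/p_0-ik\|_{L^4(\C)}\le C .
\]
\item[(ii)] We have $u_0(z,0)=v_0(z,0)=1$ and $t(0)=0$.
\item[(iii)] The quotient $W_0=v_0/u_0$ has positive real part, and
\[
|\Log W_0(z,k)-\Log W_0(w,k)|\le C|z-w| .
\]
\item[(iv)] The map $U_0$ is a bi-Lipschitz diffeomorphism of $\C$ with bounded second derivatives, and $|\p U_0|-|\db U_0|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $g=g_{0,\lambda}$ solves $\db g=\beta_{\bar z}\bar g$, and $e^{-ikz}g\to\lambda$ at infinity. Let $s_\lambda=\mathcal C(\beta_{\bar z}\bar g/g)$, where the quotient is read as zero when $g=0$. Then $|s_\lambda|\le C$, $\|\nabla s_\lambda\|_{L^4}\le C$, and $e^{-s_\lambda}g$ is entire. Liouville's theorem gives $g=\lambda e^{ikz+s_\lambda}$.

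The minimum and maximum of $|g_{0,\lambda}|$ over $\lambda$ are $\big||p_0|-|q_0|\big|$ and $|p_0|+|q_0|$. Since $|q_0|<|p_0|$ near infinity, the two-sided bounds follow. The gradient bound follows from interior estimates for the Dirac system on discs of radius $1/\jk$. Finally, $g_{0,\lambda}=\lambda p_0(1+\bar\lambda^2\overline{q_0}/p_0)$, and the logarithm of the last factor has mean zero in $\lambda$. Hence $\p p_0/p_0=ik+\avg_\lambda\p s_\lambda$.

(ii) By uniqueness, $(p_0,q_0)=(\cosh\beta,\sinh\beta)$ at $k=0$.

(iii) We have $W_0=\gamma_0(p_0-q_0)/(p_0+q_0)$. So $\re W_0>0$, and $W_0(z,k)\to\gamma_0(z)$ as $k\to\infty$. Also $\dk\Log W_0=-t\,(\overline{v_0}/v_0+\overline{u_0}/u_0)$, and by (i) this is Lipschitz in $z$ with constant $C|t|\jk$. The claim follows from the Cauchy--Pompeiu formula and \eqref{eq:t}.

(iv) In $|z|>1$ the functions $e^{-ikz}p_0-1$ and $e^{-ikz}\overline{q_0}$ are holomorphic and vanish at infinity. By Cauchy's formula the same holds for their derivatives in $k$ and $\bar k$. Therefore $U_0-z$ is harmonic in $|z|>1$ and vanishes at infinity.

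The function $F=e^\beta\p\re(\lambda U_0)$ solves $\db F=-\beta_z\bar F$ and tends to $\lambda/2$ at infinity. As in (i), it has no zeros. Since $\lambda$ is arbitrary, the differential of $U_0$ is invertible everywhere. Being proper, $U_0$ is a diffeomorphism, and the bounds follow from its behaviour at infinity. (This is a simple case of the univalence of harmonic coordinates \cite{AN}.)
\end{proof}

In the variable $k$ we need the following substitute for Cauchy's estimate.

\begin{lemma}\label{lem:schwarz}
Let $\phi$ be bounded and of class $C^1$ on $0<|k|\le\rho$. Suppose that $|\dk\phi|\le2|t||\phi|+F$, where $F\geq0$ is bounded. Then, with $C$ independent of $\rho$,
\[
\sup_{0<|k|\le\rho/2}|\phi(k)|\le C\avg_{|k|=\rho}|\phi|+C\sup_{k\in\C}\int_{|k'|<\rho}\frac{F(k')}{|k-k'|}\dd^2k' .
\]
\end{lemma}

\begin{proof}
Write $\dk\phi=b\phi+F_1$ with $|b|\le2|t|$ and $|F_1|\le F$, and extend $b$ and $F_1$ by zero. By \eqref{eq:t}, $s=\mathcal Cb$ satisfies $|s|\le C$. The function $e^{-s}\phi-\mathcal C(e^{-s}F_1)$ is bounded and holomorphic in the punctured disc, and continuous up to $|k|=\rho$. Its singularity is removable, and we apply Cauchy's formula to it.
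\end{proof}

\subsection{Estimates for the transplanted solutions}

In this subsection $K\ge K_0$, where $K_0=K_0(\Omega,\gamma_0,M)$ is large, and we suppose that
\begin{equation}\label{eq:small}
\eps\le e^{-7K}E .
\end{equation}
Fix a real function $\chi\in C_c^\infty(B_{5/2})$ equal to one on $B_2$. For $|k|\le K$ we define on the whole plane
\[
(u,v)=(u_0,v_0)+\chi\,\big(T(u_0,v_0)-(u_0,v_0)\big),
\]
and we let $p,q,g_\lambda$ be given by \eqref{eq:pq}. These functions are continuous in $(z,k)$ and smooth in $k$. They satisfy \eqref{eq:pair}, \eqref{eq:dirac} and \eqref{eq:g} in $B_2$, and they coincide with the reference solutions for $|z|\ge5/2$. The properties of $T$ give the exact relations
\begin{equation}\label{eq:keq}
\dk u=t\,\bar u,\qquad \dk v=-t\,\bar v,\qquad u(z,0)=v(z,0)=1 .
\end{equation}
We have $\|u_0\|_{H^1(B_3)}\le CKe^{3K}$, and $|e^{ikz}|\ge e^{-3K}$ on $\mathcal A$. So Lemma~\ref{lem:transplant} and \eqref{eq:small} yield
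\begin{equation}\label{eq:ring}
|p-p_0|+|q-q_0|+|\nabla(p-p_0)|+|\nabla(q-q_0)|\le e^{-K/2}E\,|e^{ikz}|\quad\text{on }\mathcal A .
\end{equation}

\begin{lemma}\label{lem:nonzero}
For $|k|\le K$ we have $|q|<|p|$ in $\C$. Set
\[
S=q/p,\qquad S_0=q_0/p_0,\qquad Y=S-S_0,\qquad H=\log(p/p_0),
\]
where $H$ is the continuous branch vanishing for $|z|\ge5/2$. Then, with norms taken in $z$,
\begin{equation}\label{eq:HY}
\|H\|_{H^1}+\|Y\|_{L^4}+\|Y\|\le C\jk E,\qquad |H|\le C\jk .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ring} and Lemma~\ref{lem:ref}(i), $|g_\lambda-g_{0,\lambda}|\le\frac12|g_{0,\lambda}|$ on $\mathcal A$. As $g_{0,\lambda}$ has no zeros, $g_\lambda$ has winding number zero on $|z|=2$. The map $\re(\lambda u)+i\im(\lambda v)$ is quasiregular in $B_2$ by \eqref{eq:pair}. It has the same zeros as $g_\lambda$ and equals $g_\lambda$ on $|z|=2$. By the argument principle for quasiregular maps \cite{AIM}, it has no zeros in $B_2$. Thus $g_\lambda\ne0$ in $\C$ for every $\lambda$, which means that $|p|\ne|q|$. By continuity, $|q|<|p|$.

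Let $\psi_\lambda=\log(g_\lambda/g_{0,\lambda})$, vanishing for $|z|\ge5/2$. We divide \eqref{eq:g} by $g_\lambda$ and subtract the equation for $g_{0,\lambda}$. Omitting $\lambda$, we obtain in $B_2$
\[
\db\psi=\beta_{\bar z}\Big(\frac{\bar g}{g}-\frac{\overline{g_0}}{g_0}\Big)
+\nu\,\frac{\bar g}{g}\,\overline{\Big(\p\psi+\frac{\p g_0}{g_0}-\beta_z\frac{\bar g}{g}\Big)} .
\]
The first bracket has modulus at most $2|\psi|$, and $|\p g_0/g_0|\le C\jk$. Using \eqref{eq:ring} on $\mathcal A$, we find that
\[
|\db\psi|\le\kappa|\p\psi|+C|\psi|+C\jk\big(|\nu|+E\mathbf 1_{\mathcal A}\big)\quad\text{in }\C .
\]
Lemma~\ref{lem:beltrami} gives $\|\psi_\lambda\|_{H^1}\le C\jk E$ and $|\psi_\lambda|\le C\jk$.

Now $\psi_\lambda=H+\Log(1+\bar\lambda^2\bar q/p)-\Log(1+\bar\lambda^2\overline{q_0}/p_0)$. Taking Fourier coefficients in $\lambda$, we get
\[
H=\avg_\lambda\psi_\lambda,\qquad \bar S\,\frac{\bar p}{p}-\overline{S_0}\,\frac{\overline{p_0}}{p_0}=\avg_\lambda\lambda^2\psi_\lambda .
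\]
Since $|\bar p/p-\overline{p_0}/p_0|\le2|H|$, it follows that $|Y|\le3\avg_\lambda|\psi_\lambda|$. This proves \eqref{eq:HY}.
\end{proof}

The next lemma removes the factor $\jk$ from the bound for $Y$.

\begin{lemma}\label{lem:division}
For $|k|=K/4$ we have $\|Y(\cdot,k)\|\le CE$.
\end{lemma}

\begin{proof}
By \eqref{eq:dirac}, in $B_2$ we have $\p S=\beta_z+\nu(\p p/p-\beta_zS)-S\,\p p/p$ and $\p S_0=\beta_z-S_0\,\p p_0/p_0$. Hence $R=(\p+ik)Y$ is given there by
\[
R=\nu\Big(\frac{\p p_0}{p_0}+\p H-\beta_zS\Big)-S\,\p H-Y\Big(\frac{\p p_0}{p_0}-ik\Big).
\]
We use $|S|<1$, \eqref{eq:HY}, Lemma~\ref{lem:ref}(i), and \eqref{eq:ring} on $\mathcal A$. They give
\begin{equation}\label{eq:R}
\|R(\cdot,k)\|\le CKE\qquad(|k|\le K).
\end{equation}

From \eqref{eq:keq} we compute $\dk S=t\,(\bar p/p)(1-|S|^2)$, and likewise for $S_0$. Therefore $|\dk Y|\le2|t|(|H|+|Y|)$, and so $\|\dk Y(\cdot,k)\|\le C|t(k)|\jk E$. Let $G$ be the Cauchy transform in $k$ of $\mathbf 1_{\{|k|<K\}}\dk Y$. By \eqref{eq:t} and Minkowski's inequality,
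\begin{equation}\label{eq:G}
\|G(\cdot,k)\|\le CE ,
\end{equation}
and $Y-G$ is holomorphic in $|k|<K$.

All these functions are supported in $|z|\le5/2$. Their Fourier transforms in $z$ satisfy
\[
i(k+\bar\xi/2)\,\widehat Y(\xi,k)=\widehat R(\xi,k).
\]
For fixed $\xi$, the radii $\rho\in(K/2,K)$ with $|\rho-|\xi|/2|\ge K/8$ form a set of length at least $K/4$. On the corresponding circles $|k'|=\rho$ we have $|\widehat Y|\le8|\widehat R|/K$. We apply Cauchy's formula to $\widehat Y-\widehat G$ on these circles and average over $\rho$. For $|k|=K/4$ this gives
\[
|(\widehat Y-\widehat G)(\xi,k)|^2\le\frac{C}{K^2}\int_{|k'|<K}\Big(\frac{|\widehat R(\xi,k')|^2}{K^2}+|\widehat G(\xi,k')|^2\Big)\dd^2k' .
\]
We conclude by integrating in $\xi$ and using \eqref{eq:R} and \eqref{eq:G}.
\end{proof}

We now pass to the origin of the $k$-plane. Define
\begin{equation}\label{eq:Phi}
(U,V)=-i\,\p_k(u,v)\big|_{k=0},\qquad \Phi=U_0^{-1}\circ U,\qquad Z=V-V_0\circ\Phi .
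\end{equation}
By linearity, $(U,V)=(U_0,V_0)+\chi\,(T(U_0,V_0)-(U_0,V_0))$. In particular, $\Phi(z)=z$ and $Z(z)=0$ for $|z|\ge5/2$. Since $\nabla U_0$ is bounded, the energy estimate gives $\|U-U_0\|_{H^1}\le CE$. The maximum principle gives $|U-U_0|\le C$. By Lemma~\ref{lem:ref}(iv) and the chain rule,
\begin{equation}\label{eq:Phibound}
\|\Phi-z\|_{H^1}\le CE,\qquad |\Phi-z|\le C .
\end{equation}

\begin{lemma}\label{lem:Z}
We have $\|Z\|\le CE/K$ and $|Z|\le C/K$.
\end{lemma}

\begin{proof}
Fix $z$ and put $w=\Phi(z)$. By Lemma~\ref{lem:nonzero}, the functions $u$ and $v$ do not vanish, and
\[
W=\frac vu=\gamma_0\,\frac{1-S}{1+S}
\]
has positive real part. As a function of $k$, $\Log W$ vanishes at $0$ and has bounded imaginary part. Also $|\dk\Log W|\le2|t|$. After subtracting a Cauchy transform, which is bounded by \eqref{eq:t}, we can apply the Borel--Carath\'eodory inequality. It shows that $|\Log W|\le C$ for $|k|\le K/2$. Consequently $|1\pm S|\ge c$ there. By Lemma~\ref{lem:ref}(i), also $|1\pm S_0|\ge c$.

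Consider the smooth functions
\[
\ell(k)=\log\frac{u(z,k)}{u_0(w,k)},\qquad \eta(k)=\Log W(z,k)-\Log W_0(w,k),
\]
with $\ell(0)=0$. At the point $z$ we have $\log(u/u_0)=H+\Log(1+S)-\Log(1+S_0)$. We compare the reference solutions at $z$ and $w$ by Lemma~\ref{lem:ref}(i) and (iii). For $|k|\le K/2$ we obtain
\begin{equation}\label{eq:elleta}
|\ell|\le|H|+C|Y|+CK|w-z|,\qquad |\eta|\le C|Y|+C|w-z| .
\end{equation}

By \eqref{eq:keq}, \eqref{eq:Phi} and $t(0)=0$,
\[
\ell(k)=O(|k|^2),\qquad \eta(k)=ikZ(z)+O(|k|^2)\qquad(k\to0).
\]
Both $u(z,\cdot)$ and $u_0(w,\cdot)$ solve $\dk f=t\bar f$, so $|\dk\ell|\le2|t||\ell|$. The same argument applies to $\ell+\eta=\log(v(z,\cdot)/v_0(w,\cdot))$. Hence
\[
|\dk\eta|\le2|t||\eta|+4|t||\ell| .
\]
Let $\ell_*=\avg_{|k|=K/2}|\ell|$. Lemma~\ref{lem:schwarz}, applied to $\ell/k^2$ with $\rho=K/2$, gives
\[
|\ell(k)|\le C|k|^2K^{-2}\ell_*\qquad(|k|\le K/4).
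\]
We apply the same lemma to $\eta/k$, with $\rho=K/4$ and $F=C|t||k|K^{-2}\ell_*$. Letting $k\to0$ and using \eqref{eq:t}, we arrive at
\[
|Z(z)|\le\frac CK\avg_{|k|=K/4}|\eta|+\frac{C}{K^2}\avg_{|k|=K/2}|\ell| .
\]
Now insert \eqref{eq:elleta}. The $L^2$ bound follows from \eqref{eq:HY}, Lemma~\ref{lem:division} and \eqref{eq:Phibound}. The pointwise bound follows from $|H|\le CK$, $|Y|\le2$ and $|w-z|\le C$.
\end{proof}

\subsection{Quantitative stability estimates}

We can now prove the main result. It requires no regularity of $\gamma$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:main} there is $C=C(\Omega,\gamma_0,M)$ such that, for every $\delta>0$,
\begin{equation}\label{eq:main}
\|a\|_{L^2(\Omega)}\le C\Big(\omega(a,\delta)+e^{C/\delta}\,\|\Lambda_\gamma-\Lambda_{\gamma_0}\|_*\Big).
\end{equation}
\end{theorem}

\begin{proof}
A translate of $a$ by a unit vector has support disjoint from that of $a$. By the triangle inequality,
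\begin{equation}\label{eq:trivial}
E\le(1+1/\delta)\,\omega(a,\delta).
\end{equation}
So it suffices to treat $\delta\le\delta_0$, for a small constant $\delta_0\le1$. Let $K=A/\delta$, where the constant $A\ge K_0$ is chosen below. If \eqref{eq:small} fails, then $E\le e^{7A/\delta}\eps$ and we are done. We therefore assume \eqref{eq:small}. We denote by $\mathcal R$ any function with $\|\mathcal R\|\le CE/K$.

We first turn Lemma~\ref{lem:Z} into a first order system. Put
\[
\gamma_*=\gamma_0\circ\Phi,\qquad b_1=(\p U_0)\circ\Phi,\qquad b_2=(\db U_0)\circ\Phi .
\]
By Lemma~\ref{lem:transplant} and \eqref{eq:small}, $(U,V)$ satisfies \eqref{eq:pair} in $\C$ up to terms $\mathcal R$. We substitute $U=U_0\circ\Phi$ and $V=V_0\circ\Phi+Z$, and use that $(U_0,V_0)$ is a $\gamma_0$-pair. The chain rule gives
\begin{equation}\label{eq:dZ}
\begin{aligned}
\p Z&=(\gamma-\gamma_*)\,b_1\,\p\Phi+(\gamma+\gamma_*)\,b_2\,\overline{\db\Phi}+\mathcal R,\\
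\db Z&=-(\gamma+\gamma_*)\,b_1\,\db\Phi-(\gamma-\gamma_*)\,b_2\,\overline{\p\Phi}+\mathcal R .
\end{aligned}
\end{equation}
Since $|b_1|-|b_2|\ge c$, the relation
\[
Z=-2\gamma_*(b_1Q-b_2\bar Q)
\]
defines a compactly supported function $Q\in H^1$ with $|Q|\le C|Z|$. When we differentiate this relation, the terms in which the derivative falls on $\gamma_*$, $b_1$ or $b_2$ are bounded by $C|Z||\nabla\Phi|$. They are of type $\mathcal R$, because Lemma~\ref{lem:Z} and \eqref{eq:Phibound} give
\[
\big\||Z||\nabla\Phi|\big\|\le C\|Z\|+\|Z\|_{L^\infty}\|\nabla(\Phi-z)\|\le CE/K .
\]
Set $X_1=2\gamma_*\p Q+(\gamma-\gamma_*)\p\Phi$ and $X_2=2\gamma_*\db Q-(\gamma+\gamma_*)\db\Phi$. Comparison with \eqref{eq:dZ} shows that
\[
b_1X_1-b_2\overline{X_2}=\mathcal R,\qquad b_1X_2-b_2\overline{X_1}=\mathcal R .
\]
Using $|b_1|-|b_2|\ge c$ again, we see that $X_1$ and $X_2$ are of type $\mathcal R$. In terms of $P=\Phi-Q$, this reads
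\begin{equation}\label{eq:PQ}
\p Q=\nu_*\,\p P+\mathcal R,\qquad \db P=\nu_*\,\db Q+\mathcal R,\qquad
\nu_*=\frac{\gamma_*-\gamma}{\gamma_*+\gamma}.
\end{equation}
Here $|\nu_*|\le\kappa_*<1$, with $\kappa_*$ depending only on $\gamma_0$ and $M$.

Next we estimate $X=\|\p Q\|=\|\db Q\|$. The function $P-z$ has compact support, so
\[
\|\p P-1\|=\|\db P\|\le\kappa_*X+CE/K .
\]
The first equation in \eqref{eq:PQ} then gives
\begin{equation}\label{eq:contract}
\|\p Q-\nu_*\|\le\kappa_*^2X+CE/K .
\end{equation}
Let $J$ be convolution with a smooth nonnegative mollifier at scale $\delta$, supported in $B_\delta$, whose Fourier transform is nonnegative. Then $I-J$ has norm at most one on $L^2$. Hence
\[
X\le\|J\p Q\|+\|(I-J)\nu_*\|+\|\p Q-\nu_*\|\le\frac{C\|Q\|}{\delta}+\omega(\nu_*,\delta)+\kappa_*^2X+\frac{CE}K .
\]
Since $\|Q\|\le CE/K$ and $K\delta=A$, we conclude that
\begin{equation}\label{eq:X}
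X\le C\,\omega(\nu_*,\delta)+CE/A .
\end{equation}

It remains to return from $\nu_*$ to $a$. We have $\nu_*=-\tanh\frac{a+\sigma}2$, where $\sigma=\log\gamma_0-\log\gamma_0\circ\Phi$ is bounded. By \eqref{eq:Phibound}, $\|\sigma\|_{H^1}\le CE$, and so
\begin{equation}\label{eq:omega}
\omega(\nu_*,\delta)\le\omega(a,\delta)+C\delta E .
\end{equation}
On the other hand, $|a|\le C|\nu_*|+C|\Phi-z|$. We bound $\|\nu_*\|$ by \eqref{eq:contract}, and we bound $\Phi-z=(P-z)+Q$ by Poincar\'e's inequality. This gives $E\le CX+CE/K$. Together with \eqref{eq:X} and \eqref{eq:omega},
\[
E\le C\,\omega(a,\delta)+C\Big(\delta+\frac1A\Big)E ,
\]
where $C$ does not depend on $A$ or $\delta$. For $A$ large and $\delta_0$ small the last term is at most $E/2$, and \eqref{eq:main} follows.
\end{proof}

To obtain Lipschitz stability we specialize to piecewise constant perturbations.

\begin{assumption}\label{ass:partition}
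We have $a=\sum_{j=1}^Na_j\mathbf 1_{D_j}$, where $a_j\in\R$ and $D_1,\dots,D_N$ are disjoint open subsets of $\Omega$. There is $r_0\in(0,1]$ such that
\[
\big|\{x\in D_j:\operatorname{dist}(x,\p D_j)\le\delta\}\big|\le\frac{\delta}{r_0}\,|D_j|
\qquad\text{for all $j$ and all $\delta>0$.}
\]
\end{assumption}

Squares of side $h\le1$ satisfy this with $r_0=h/4$. The following inverse inequality is an elementary counterpart of the fractional Sobolev bound used in \cite{BdHFS}.

\begin{lemma}\label{lem:inverse}
Under Assumption~\ref{ass:partition}, $\omega(a,\delta)\le2(\delta/r_0)^{1/2}\|a\|$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the boundary layers in Assumption~\ref{ass:partition}. Then $\|a\mathbf 1_\Sigma\|^2\le(\delta/r_0)\|a\|^2$. For $|y|\le\delta$ we have $|a(x+y)-a(x)|\le|a\mathbf 1_\Sigma|(x+y)+|a\mathbf 1_\Sigma|(x)$.
\end{proof}

\begin{theorem}\label{thm:lip}
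Under Assumptions~\ref{ass:main} and \ref{ass:partition} there is $C=C(\Omega,\gamma_0,M)$ such that
\begin{equation}\label{eq:lip}
\|\gamma-\gamma_0\|_{L^2(\Omega)}\le e^{C/r_0}\,\|\Lambda_\gamma-\Lambda_{\gamma_0}\|_* .
\end{equation}
\end{theorem}

\begin{proof}
Take $\delta=cr_0$ in \eqref{eq:main}. For $c$ small, Lemma~\ref{lem:inverse} shows that $C\omega(a,\delta)\le\|a\|/2$, and this term is absorbed by the left-hand side.
\end{proof}

\begin{remark}
The constant in \eqref{eq:lip} depends on the partition only through $r_0$. In particular, the partition need not be known.
\end{remark}

\begin{remark}
Suppose instead that $\omega(a,\delta)\le L\delta^s$ for all $\delta>0$, where $0<s\le1$. Choosing $\delta=2C/|\log\eps|$ in \eqref{eq:main} gives
\[
\|\gamma-\gamma_0\|_{L^2(\Omega)}\le C(1+L)\,|\log\eps|^{-s}\qquad(0<\eps<1/2).
\]
Thus at a smooth conductivity the logarithmic rate is that of the linearized problem, whatever the contrast. Bounded perturbations of bounded variation correspond to $s=1/2$. The estimates of \cite{CFR,FP} allow both conductivities to be rough, but have smaller exponents that depend on the ellipticity.
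\end{remark}

\section{Growth of the stability constant}

In this section we show that \eqref{eq:lip} has the optimal order, and we apply Theorem~\ref{thm:main} to nearly invisible media.

\subsection{Uniform grids}

Let $\Omega=(0,1)^2$ be divided into $N=m^2$ equal squares, and let $\mathcal W_N$ be the space of real functions that are constant on each of them. The Lipschitz constant at $\gamma_0$ is
\[
C_N(\gamma_0)=\sup\left\{\frac{\|\gamma-\gamma_0\|_{L^2(\Omega)}}{\|\Lambda_\gamma-\Lambda_{\gamma_0}\|_*}\ :\ \gamma=\gamma_0e^a,\ a\in\mathcal W_N\setminus\{0\},\ |a|\le M\right\}.
\]

\begin{theorem}\label{thm:sharp}
Let $\gamma_0\in C^\infty(\overline\Omega)$ be positive and let $M>0$. There are positive constants $c$, $C$, $N_0$, depending only on $\gamma_0$ and $M$, such that
\[
e^{c\sqrt N}\le C_N(\gamma_0)\le e^{C\sqrt N}\qquad\text{for }N\ge N_0 .
\]
\end{theorem}

\begin{proof}
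The upper bound is Theorem~\ref{thm:lip} with $r_0=1/(4m)$. The lower bound is a dimension count for the linearized problem.

Let $\Delta_r$ be the disc of radius $r$ about the centre of $\Omega$, and fix distinct points $z_1,\dots,z_n\in\Delta_{1/16}$. For real $f\in H^{1/2}(\p\Omega)$, let $u_f$ solve the $\gamma_0$-equation with boundary value $f$. The subspace
\[
\mathcal Z=\{f:\nabla u_f(z_j)=0\text{ for }j=1,\dots,n\}
\]
is closed and has codimension at most $2n$.

As in the proof of Lemma~\ref{lem:ref}, $\gamma_0^{1/2}\p u_f=e^s\phi$ in $\Delta_{1/2}$, where $|s|\le C$ and $\phi$ is holomorphic. The energy estimate gives $|\phi|\le C\|f\|_{H^{1/2}}$ on $\overline{\Delta_{1/4}}$. For $f\in\mathcal Z$ we apply the maximum principle to $\phi/\prod_j(z-z_j)$ in this disc. We have $|z-z_j|\ge3/16$ on its boundary and $|z-z_j|\le2/16$ in $\Delta_{1/16}$. Hence
\begin{equation}\label{eq:decay}
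|\nabla u_f|\le C(2/3)^n\|f\|_{H^{1/2}}\quad\text{in }\Delta_{1/16},\qquad f\in\mathcal Z .
\end{equation}

The derivative of $\tau\mapsto\Lambda_{\gamma_0e^{\tau a}}$ at $\tau=0$ is the symmetric form
\[
I_a(f,g)=\int_\Omega a\,\gamma_0\,\nabla u_f\cdot\nabla u_g .
\]
Its vanishing on $\mathcal Z^\perp\times\mathcal Z^\perp$ amounts to at most $n(2n+1)$ linear conditions on $a$. For large $m$ the disc $\Delta_{1/16}$ contains at least $cm^2$ pixels. So, if $n=\lfloor c'm\rfloor$ with $c'$ small, these conditions are satisfied by some nonzero $a\in\mathcal W_N$ supported in $\Delta_{1/16}$. By \eqref{eq:decay}, the form $I_a$ then has norm at most $C(2/3)^n\|a\|$. Taking $\gamma=\gamma_0e^{\tau a}$ and letting $\tau\to0$, we obtain $C_N(\gamma_0)\ge c(3/2)^n$.
\end{proof}

\begin{remark}
On $\mathcal W_N$ we have $\|a\|\le\|a\|_{L^\infty}\le\sqrt N\|a\|$. So Theorem~\ref{thm:sharp} also holds with the $L^\infty$ norm used in \cite{AV,Rondi}. The Lipschitz constant for arbitrary pairs of pixel conductivities with values in $[e^{-M},e^M]$ is at least $C_N(1)\ge e^{c\sqrt N}$. Our argument gives no upper bound for it, because \eqref{eq:t} and Lemma~\ref{lem:ref} rely on the smoothness of the reference.
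\end{remark}

\subsection{Media with vanishing polarization tensors}

Let $\gamma=e^a$, where $|a|\le M$ and $a$ is supported in $B_{1/4}$. For $h$ harmonic in $B_1$, put $u_h=h+w$, where $w$ is the decaying solution of $\dv(\gamma\nabla w)=-\dv((\gamma-1)\nabla h)$ in $\R^2$. The contracted generalized polarization tensors of $\gamma$ are the values of
\[
\mathcal M(h,h')=\int(\gamma-1)\nabla u_h\cdot\nabla h'
\]
on harmonic polynomials. Ammari, Kang, Lee and Lim \cite{AKLL} use structures whose first tensors vanish to enhance approximate cloaking. At bounded contrast, such structures must vary on a fine scale.

\begin{corollary}
Let $n\ge1$, and suppose that $\mathcal M(h,h')=0$ for all harmonic polynomials $h,h'$ of degree at most $n$. Then
\[
\|a\|\le C(M)\,\omega(a,1/n).
\]
If in addition $a\ne0$ satisfies Assumption~\ref{ass:partition}, then $n\le C(M)/r_0$.
\end{corollary}

\begin{proof}
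Take $\Omega=B_1$ and $\gamma_0=1$. Let $u$ solve the $\gamma$-equation with boundary value $f$, and let $w$ be the decaying solution of $\Delta w=-\dv((\gamma-1)\nabla u)$. Then $h=u-w$ is harmonic in $B_1$, we have $u=u_h$, and $\|\nabla h\|_{L^2(B_1)}\le C\|f\|_{H^{1/2}}$. If $h'$ is the harmonic extension of $f'$, then
\[
\langle(\Lambda_\gamma-\Lambda_1)f,f'\rangle=\mathcal M(h,h').
\]
For any harmonic $h_1,h_2$ the energy estimate gives
\[
|\mathcal M(h_1,h_2)|\le C\|a\|\,\|\nabla h_1\|_{L^\infty(B_{1/4})}\|\nabla h_2\|_{L^\infty(B_{1/4})} .
\]
We split $h$ and $h'$ into their Taylor polynomials of degree $n$ and remainders. On $B_{1/4}$ the gradients of the remainders are at most $C2^{-n}\|f\|_{H^{1/2}}$ and $C2^{-n}\|f'\|_{H^{1/2}}$. Hence $\eps\le C2^{-n}\|a\|$.

Apply \eqref{eq:main} with $\delta=C'/n$, where $C'$ is so large that $e^{C/\delta}\le2^{n/2}$. For large $n$ the data term is absorbed, and $\omega(a,C'/n)\le(C'+1)\,\omega(a,1/n)$. For the remaining $n$ we use \eqref{eq:trivial}. The last assertion follows from Lemma~\ref{lem:inverse}.
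\end{proof}

\end{document}
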